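\documentclass[12pt]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{Th}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{nt}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\lrto}{\longrightarrow}
\newcommand{\inv}{\mathop{\rm inv}\nolimits}
\newcommand{\Sha}{\mathrm{I\!I\!I}}
\newcommand{\WK}{\mathit{WK}_2}

\begin{document}

\title{Dennis--Stein symbols and tame kernels of global fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $R$ be a ring of $S$-integers in a global field, with infinitely many units. We determine the subgroup of $K_2(R)$ generated by the Dennis--Stein symbols. It always contains the wild kernel, and membership in it is decided by Hilbert symbols. This gives an explicit formula for the quotient group, and a necessary and sufficient condition for these symbols to generate $K_2(R)$. The results are unconditional and include the prime $2$ and rings of unit rank one.
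\end{abstract}

\section{Introduction}

In the early 1970s R.\,K.~Dennis and M.\,R.~Stein attached an element $\langle a,b\rangle\in K_2(R)$ to any two elements $a,b$ of a commutative ring $R$ such that $1-ab$ is invertible, see~\cite{DS}. These elements are short explicit words in the Steinberg group, and they generate $K_2$ of a local ring. We denote by $D(R)$ the subgroup which they generate. It is an old problem to find $D(R)$ for the ring of integers of a number field, and in particular to decide when $D(R)=K_2(R)$.

For imaginary quadratic fields there are too few units, and the equality usually fails, see the paper of M.~Geijsberts~\cite{Ge} and Remark~\ref{finite} below. For fields with infinitely many units, T.~Mulders~\cite{Mu} gave sufficient conditions under which the tame kernel $K_2(R)$, or its subgroup the wild kernel, lies in $D(R)$. Later K.~Hutchinson~\cite{Hu} found sufficient conditions for $D(R)\ne K_2(R)$, and showed that certain biquadratic fields satisfy them. As far as we know, the group $D(R)$ has not been determined in general, and it was not known whether it always contains the wild kernel.

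Here we solve this problem for every ring $R$ of $S$-integers with infinitely many units in a global field $F$. A Dennis--Stein symbol is a Steinberg symbol with one entry in $R^*$. Hence its Hilbert symbol at a place $v$ lies in the group generated by the values $(u,a)_v$ with $u\in R^*$ and $a\in F_v^*$. We prove that {\em an element of $K_2(R)$ which satisfies these local conditions belongs to $D(R)$}, see Theorem~\ref{main}.

The answer can be written down explicitly. Let $\ell\ne\mathop{\rm char}F$ be a prime, and let $T$ be the set of non-complex places which lie in $S$ or divide $\ell$. For $v\in T$ let $m_v$ be the largest power $m$ of $\ell$ such that $F_v$ contains all $m$-th roots of all units of $R$. Let $m_0$ be the least of the numbers $m_v$ and of the number of $\ell$-power roots of unity in $F$. Then the $\ell$-primary part of $K_2(R)/D(R)$ is the kernel of the summation map
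$$
\bigoplus_{v\in T}\Z/m_v\lrto\Z/m_0 .
$$

The main difficulty is the wild kernel, on which all Hilbert symbols vanish. We show in Theorem~\ref{wild} that it is covered already by the symbols $\langle a,b\rangle$ for which $1-ab$ is a power of one fixed fundamental unit. A character of $K_2(R)$ and a unit $u$ give a central extension of the Galois group of $F$. This extension splits globally, and it has a preferred splitting over each decomposition group. The differences of these splittings compute the character on the symbols $\{u,a\}$. If the character kills Dennis--Stein symbols, we obtain an identity at every fixed point of the Galois action on the roots of $u$. These identities, for suitable powers of $u$, force the character to be a sum of local ones.

We use Hilbert symbols as obstructions in the spirit of~\cite{Hu}. The use of auxiliary primes to construct symbols follows the tradition of~\cite{CW}, \cite{Le} and~\cite{Mu}. The results of~\cite{Ge,Hu,Mu} are not needed in the proofs.

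In Section~\ref{prelim} we recall facts on $K_2$ of a global field and study the Galois action on the roots of a unit. In Section~\ref{sec-wild} we describe the characters of $K_2(R)$ and treat the wild kernel. In Section~\ref{sec-main} we construct Dennis--Stein symbols with prescribed Hilbert symbols and prove the main theorem. In Section~\ref{sec-ex} we apply it to cyclotomic and real quadratic fields.

\section{Hilbert symbols and roots of units}\label{prelim}

\subsection{Tame and wild kernels}

Let $F$ be a global field, let $S$ be a finite non-empty set of places containing the Archimedean ones, and let $R$ be the ring of $S$-integers. We put $U=R^*$. Except in Remark~\ref{finite}, we suppose that $U$ is infinite. We write $K_2$ additively, and $\mu(F)$ is the group of roots of unity in $F$.

The group $K_2(F)$ is a torsion group. The group $K_2(R)$ is its subgroup defined by the vanishing of the tame symbols at all $v\notin S$. It is finite, of order prime to the characteristic if the latter is positive, see~\cite{BT}, \cite{Ga} and~\cite[Ch.~V, Th.~6.8]{We}. The wild kernel $\WK(F)\subset K_2(R)$ is the common kernel of all Hilbert symbols. By Moore's theorem (see~\cite{CW}) there is an exact sequence
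\begin{equation}\label{moore}
0\lrto\WK(F)\lrto K_2(F)\lrto\bigoplus_{v\ \text{non-complex}}\mu(F_v)\lrto\mu(F)\lrto0 ,
\end{equation}
where the last map raises the $v$-component to the power $[\mu(F_v):\mu(F)]$.

The image of $\langle a,b\rangle$ in $K_2(F)$ is $\{a,1-ab\}$ if $a\ne0$, and is zero otherwise, see~\cite[Ch.~III, \S~5]{We}. Thus $D(R)$ is generated by the symbols $\{u,a\}$, where $u\in U$ and $a\in R$ is a non-zero divisor of the element $u-1$. For $u\in U$ let $D_u\subset D(R)$ be the subgroup generated by the $\langle a,b\rangle$ with $1-ab\in u^{\Z}$.

We fix a prime $\ell\ne\mathop{\rm char}F$. The $\ell$-primary part of a torsion group $M$ is denoted by $M\{\ell\}$, and the $\ell$-primary component of $x\in M$ by $x_\ell$. If $k$ is prime to $\ell$, then $x_\ell$ is a multiple of $kx$. Hence for $u\in U$ and non-zero $a\in R$ we have
\begin{equation}\label{ds}
a\mid u^k-1\ \text{ for some $k$ prime to $\ell$}\quad\Longrightarrow\quad\{u,a\}_\ell\in D_u .
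\end{equation}

\subsection{Local symbols}

Let $F^s$ be a separable closure of $F$ with Galois group $G$. For each place $v$ we fix a decomposition group $G_v\subset G$. Let $r_v:F_v^*\to G_v^{\rm ab}$ be the reciprocity map. Let $\kappa:G\to\Z_\ell^*$ be the cyclotomic character, and let $N$ be its kernel. The image of $\kappa$ is open.

We fix a compatible system of primitive roots of unity $\zeta_n$, where $n$ runs over the powers of $\ell$. This identifies every Tate twist $M(i)$ with $M$ as a group. For $a\in F^*$ we choose a compatible system of roots $a^{1/n}$ and define $c_a:G\to\Z_\ell(1)$ by $g(a^{1/n})=\zeta_n^{c_a(g)}a^{1/n}$. This is a continuous cocycle:
$$
c_a(gg')=c_a(g)+\kappa(g)c_a(g') .
$$

Let $w$ be the order of $\mu(F)\{\ell\}$. For a non-complex place $v$ let $w_v$ be the order of $\mu(F_v)\{\ell\}$. Then $c_a\bmod w$ is a character of $G$, and $c_a\bmod w_v$ is a character of $G_v$. The Hilbert symbol of order $w_v$ is the homomorphism
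$$
h_v:K_2(F_v)\lrto\Z/w_v,\qquad h_v\{a,b\}=c_a(r_v(b)) .
$$

Let $T$ be the set of non-complex places which lie in $S$ or divide $\ell$. It contains a finite place. At a finite place outside $T$, the symbol $h_v$ has the same kernel as the $\ell$-part of the tame symbol. So~\eqref{moore} gives an exact sequence
\begin{equation}\label{moore-l}
0\lrto\WK(F)\{\ell\}\lrto K_2(R)\{\ell\}\stackrel{h}{\lrto}\bigoplus_{v\in T}\Z/w_v\stackrel{\sum}{\lrto}\Z/w\lrto0 .
\end{equation}

For $u\in U$ and $v\in T$ let $m_v(u)$ be the largest divisor $m$ of $w_v$ such that $u\in F_v^{*m}$. By Kummer theory,
\begin{equation}\label{mv}
h_v\{u,F_v^*\}=m_v(u)\Z/w_v\Z .
\end{equation}
We put $m_v=\min_{u\in U}m_v(u)$. This is the number defined in the introduction.

\subsection{Galois action on the roots of a unit}

Let $u\in U$ have infinite order. The compatible systems of roots of $u$ are the systems $(\zeta_n^yu^{1/n})$ with $y\in\Z_\ell$. They form a $G$-set $\Omega_u=\Z_\ell$ with the action
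$$
gy=\kappa(g)y+c_u(g) .
$$
Let $H_u=\{g\in G\mid c_u(g)=0\}$ be the stabilizer of $0$. We call $u$ {\em primitive} if $u\notin\mu(F)U^\ell$.

\begin{lemma}\label{kummer}
\begin{enumerate}
\item The cocycle $c_u$ does not vanish on $N$. The stabilizer of any point of $\Omega_u$ has infinite image under $\kappa$.
\item If $u$ is primitive, then the image of $H_u$ in $G^{\rm ab}$ is the kernel of $c_u\bmod w$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first recall an observation of A.~Schinzel~\cite{Sch}:
\begin{equation}\label{schinzel}
u^{1/n}\in F^{\rm ab}\quad\Longrightarrow\quad u^w\in U^n .
\end{equation}
Indeed, in this case $c_u(gg')\equiv c_u(g'g)\pmod n$, that is,
$$
(\kappa(g)-1)c_u(g')\equiv(\kappa(g')-1)c_u(g)\pmod n .
$$
Taking $g$ with $\kappa(g)-1\in w\Z_\ell^*$, we see that $wc_u$ is a coboundary modulo $n$. Hence $u^w\in U\cap F^{*n}=U^n$.

1. By~\eqref{schinzel}, not all the roots $u^{1/n}$ are fixed by $N$. So $c_u(N)$ is a non-zero ideal of $\Z_\ell$. Its preimage under $c_u$ is open and equals $NH_u$. Therefore $\kappa(H_u)$ is infinite. Any point of $\Omega_u$ becomes $0$ after another choice of roots.

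2. The element $u$ is not an $\ell$-th power in $F$, and for $\ell=2$ the element $-u$ is not a square. Hence the polynomials $X^n-u$ are irreducible. Let $n\ge w$, let $L$ be the maximal Abelian subextension of $F(u^{1/n})/F$, and let $d=[L:F]$. The norm of $u^{1/n}$ to $L$ is the product of $u^{1/d}$ and a root of unity. Thus $u^{1/d}\in F^{\rm ab}$, and~\eqref{schinzel} gives $d\mid w$, since $u$ is primitive. But $L$ contains the field $F(u^{1/w})$ of degree $w$. So $L=F(u^{1/w})$ for all $n\ge w$, which is our statement.
\end{proof}

We call a place $v\notin S\cup T$ {\em $u$-admissible} if the order of $u$ in the multiplicative group of the residue field is prime to $\ell$. By a Frobenius element at a finite place $v$ we mean any element of a conjugate of $G_v$ which induces the Frobenius automorphism of the residue field. Let $B_u$ be the set of $g\in G$ which have a fixed point on $\Omega_u$ and satisfy $\kappa(g)\ne1$.

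\begin{lemma}\label{cheb}
The Frobenius elements at $u$-admissible places which lie in $B_u$ are dense in $B_u$. Any $g\in G$ which fixes a point $y\in\Omega_u$ is a limit of elements of $B_u$ which fix $y$.
\end{lemma}

\begin{proof}
The set $B_u$ is defined by the conditions $\kappa(g)\ne1$ and $c_u(g)\in(\kappa(g)-1)\Z_\ell$, so it is open. By Chebotarev's theorem, the Frobenius elements at places outside $S\cup T$ are dense in $G$. If such an element lies in $B_u$, then $u$ is an $n$-th power in the residue field for every power $n$ of $\ell$. Hence the place is $u$-admissible.

By Lemma~\ref{kummer}, the group $N$ meets the stabilizer of $y$ in a closed subgroup of infinite index. Such a subgroup is nowhere dense, and this gives the second statement.
\end{proof}

Let $E(u)$ be the group of $a\in F^*$ which are units at all places outside $S$ that are not $u$-admissible.

\begin{lemma}\label{adm}
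If $a\in E(u)$, then $\{u,a\}_\ell\in D_u$.
\end{lemma}

\begin{proof}
The class group of $R$ is finite, so $a$ is a quotient of two elements of $R\cap E(u)$. We may therefore suppose that $a\in R$. All prime divisors of $a$ are $u$-admissible, and none of them divides $\ell$. Thus the order of $u$ in $(R/aR)^*$ is prime to $\ell$, and we apply~\eqref{ds}.
\end{proof}

\section{The wild kernel}\label{sec-wild}

\subsection{Characters of $K_2$ and splittings of central extensions}

We put $A=\Q_\ell/\Z_\ell$ and identify $A(1)$ with the group of $\ell$-power roots of unity in $F^s$. All cochains are continuous. The following results will be used.

\begin{itemize}
\item[(A)] The rule $\{a,b\}\mapsto c_a\cup c_b$ defines a homomorphism $K_2(F)\to H^2(G,\Z_\ell(2))$ which is injective on $K_2(F)\{\ell\}$, see~\cite[Th.~3.1 and Th.~5.4]{Ta}.

\item[(B)] We have $H^2(G,A)=0$, see~\cite[\S~6]{Se}, and $H^3(G,F^{s*})=0$, see~\cite[Ch.~I, \S~4]{Mi}.

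\item[(C)] Let $\Sigma\supset S\cup T$ be a finite set of places, and let $G_\Sigma$ be the Galois group of the maximal extension unramified outside $\Sigma$. Let $n$ be a power of $\ell$, and let $\Sha^i$ denote the group of classes in $H^i(G_\Sigma,\cdot)$ which vanish at all $v\in\Sigma$. The Poitou--Tate pairing between $\Sha^1(A[n](-1))$ and $\Sha^2(\Z/n(2))$ is a perfect pairing of finite groups. Up to sign, its value on cocycles $\chi$ and $\xi$ is
$$
\sum_{v\in\Sigma}\inv_v(\beta_v\cup\xi-\eta) .
$$
Here $\chi|_{G_v}=d\beta_v$, and $\chi\cup\xi=d\eta$ for a cochain $\eta$ of $G_\Sigma$ with values in $\Sigma$-units. See~\cite[Ch.~I, Th.~4.10]{Mi} and the explicit description of the pairing in the same section.
\end{itemize}
We fix the common sign of the maps $\inv_v$ so that $\inv_v(\theta\cup c_a)=\theta(r_v(a))$ for any character $\theta:G_v\to A$.

By a {\em datum} we mean a $1$-cocycle $\chi:G\to A(-1)$ together with elements $\beta_v\in A(-1)$, one for every place $v$, such that $\chi|_{G_v}=d\beta_v$. A datum defines a function $\lambda$ on $K_2(F)$ in the following way. For $x\in K_2(F)$ take a cocycle $\xi$ which represents its class in $H^2(G,\Z_\ell(2))$. By (B), $\chi\cup\xi=d\eta$ for a cochain $\eta$ with values in $F^{s*}$. We put
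\begin{equation}\label{lambda}
\lambda(x)=\sum_v\inv_v(\beta_v\cup\xi-\eta) .
\end{equation}
If $\xi$ is changed by $d\rho$ and $\eta$ by $-\chi\cup\rho$, then the local cocycle changes by $d(\beta_v\cup\rho)$, so no term changes. Thus we may take for $\xi$ a sum of cocycles $c_a\cup c_b$. Then for almost all $v$ the local cocycle is unramified and takes values in units, so the sum is finite. By the reciprocity law for the Brauer group, it does not depend on $\eta$. Hence $\lambda$ is a well-defined homomorphism.

The datum with $\chi=d\beta$ and $\beta_v=\beta$ for all $v$ gives $\lambda=0$. Therefore we can change $\chi$ by a coboundary without changing $\lambda$. If $\chi=0$, then $\beta_v$ can be any element of $A[w_v]$ for a non-complex $v$, and $\lambda=\sum_v\beta_vh_v$. In particular,
\begin{equation}\label{cobound}
\text{if $\chi$ is a coboundary, then $\lambda$ vanishes on $\WK(F)$.}
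\end{equation}

Now we fix $u\in F^*$. The $2$-cocycle $\chi\cup c_u$ takes values in the trivial module $A$, so it defines a central extension of $G$ by $A$. By (B) this extension splits: $\chi\cup c_u=d\psi$ for some $\psi:G\to A$. Over $G_v$ there is another splitting $\beta_vc_u$. The difference
$$
\theta_v=\beta_vc_u-\psi
$$
is a character of $G_v$, and it is unramified for almost all $v$. Taking $\xi=c_u\cup c_a$ and $\eta=\psi\cup c_a$ in~\eqref{lambda}, we obtain
\begin{equation}\label{formula}
\lambda\{u,a\}=\sum_v\theta_v(r_v(a))\qquad\text{for all }a\in F^* .
\end{equation}
In particular, $\lambda$ takes values in $A$.

\begin{prop}\label{char}
Every homomorphism $\varphi:K_2(R)\to A$ is the restriction of the homomorphism $\lambda$ defined by some datum.
\end{prop}

\begin{proof}
By~\eqref{moore-l}, a homomorphism which vanishes on $\WK(F)$ comes from a datum with $\chi=0$. So it is enough to find $\lambda$ which agrees with $\varphi$ on $\WK(F)\{\ell\}$.

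Let $U_\Sigma$ be the group of $\Sigma$-units of $F$. We choose $\Sigma$ as in (C) so large that the finite group $\WK(F)\{\ell\}$ lies in the image of the symbol map
$$
U_\Sigma\otimes U_\Sigma\otimes\Z_\ell\lrto K_2(F)\otimes\Z_\ell=K_2(F)\{\ell\} .
$$
Let $P$ be the preimage of $\WK(F)\{\ell\}$. It is a finitely generated $\Z_\ell$-module. The cup product gives maps $j_n:P\to H^2(G_\Sigma,\Z/n(2))$. By local duality they take values in $\Sha^2(\Z/n(2))$.

The groups $H^i(G_\Sigma,\Z/n(2))$ are finite, so $H^2(G_\Sigma,\Z_\ell(2))$ is the inverse limit of the groups $H^2(G_\Sigma,\Z/n(2))$. Hence, by (A), the intersection of the kernels of the $j_n$ lies in the kernel of $P\to\WK(F)\{\ell\}$. The latter kernel is open. By compactness it contains the kernel of one map $j_n$.

Thus $\varphi$ defines a character of $j_n(P)$, and we extend it to $\Sha^2(\Z/n(2))$. By (C) this character is given by a cocycle $\chi$ of $G_\Sigma$ and elements $\beta_v$ for $v\in\Sigma$. At a place $v\notin\Sigma$ the cocycle $\chi$ is unramified. It is a coboundary in $A(-1)$ there, because $A$ is divisible and $\kappa\ne1$ on a Frobenius element. So we obtain a datum. For $\xi$ and $\eta$ as in (C), the terms of~\eqref{lambda} with $v\notin\Sigma$ vanish, since the local cocycles are unramified with values in units. Therefore $\lambda=\varphi$ on $\WK(F)\{\ell\}$.
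\end{proof}

\subsection{An identity at fixed points}

We fix a datum and a unit $u$ of infinite order. It is convenient to use the function $s=-\kappa\chi:G\to A$. It is locally constant. The equalities $d\chi=0$ and $d\psi=\chi\cup c_u$ become
\begin{equation}\label{s}
s(gg')=s(g)\kappa(g')+s(g'),\qquad\psi(gg')=\psi(g)+\psi(g')+s(g)c_u(g') .
\end{equation}
The coboundary $\chi=d\beta$ corresponds to $s=(\kappa-1)\beta$.

\begin{prop}\label{fixed}
Suppose that $\lambda$ vanishes on $D_u$. Then the splitting $\psi$ can be chosen so that
$$
\psi(g)+s(g)y=0\qquad\text{for all $g\in G$ and $y\in\Omega_u$ with $gy=y$.}
$$
\end{prop}

\begin{proof}
Let $J$ be the open subgroup of ideles which are units at all places outside $S$ that are not $u$-admissible. The character $\sum_v\theta_v\circ r_v$ of $J$ has open kernel. By~\eqref{formula} and Lemma~\ref{adm}, it vanishes on $J\cap F^*=E(u)$. Since $A$ is divisible, it extends to an $A$-valued character of the idele class group. The extension has finite order, because the quotient of the idele class group by an open subgroup is finitely generated. By class field theory it comes from a character of $G$. We add this character to $\psi$. After this, $\theta_v=0$ for every $u$-admissible place $v$.

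Put $Z(g,y)=\psi(g)+s(g)y$. This is a locally constant function on $G\times\Omega_u$, and~\eqref{s} gives
$$
Z(gg',y)=Z(g,g'y)+Z(g',y) .
$$
It follows that $Z(tgt^{-1},ty)=Z(g,y)$ whenever $gy=y$ and $t\in G$. If $v$ is $u$-admissible and $g\in G_v$, then
$$
Z(g,y)=\beta_vc_u(g)+\beta_v(\kappa(g)-1)y=\beta_v\cdot(gy-y) .
$$
Hence $Z(g,y)=0$ if $gy=y$ and $g$ is a Frobenius element at a $u$-admissible place. The fixed point $c_u(g)/(1-\kappa(g))$ of an element $g\in B_u$ depends continuously on $g$. So the first statement of Lemma~\ref{cheb} gives the identity for all $g\in B_u$, and the second statement gives it in general.
\end{proof}

\subsection{Symbols attached to one unit}

\begin{Th}\label{wild}
Let $u$ be a unit of $R$ whose class belongs to a basis of the free Abelian group $U/\mu(F)$. Then every element of $\WK(F)$ is a sum of Dennis--Stein symbols $\langle a,b\rangle$ with $1-ab\in u^{\Z}$.
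\end{Th}

\begin{proof}
The unit $u$ is primitive for every $\ell$. The group $K_2(R)$ is finite. So it is enough to show, for each $\ell\ne\mathop{\rm char}F$, that a homomorphism $K_2(R)\to A$ which vanishes on $D_u$ vanishes on $\WK(F)$. By Proposition~\ref{char} it is given by a datum. In view of~\eqref{cobound}, we have to prove that $\chi$ is a coboundary.

We write $c=c_u$. Let $n$ be a power of $\ell$ such that $ns=0$. Since $D_{u^n}\subset D_u$, we can apply Proposition~\ref{fixed} to the unit $u^n$, with the cocycle $c_{u^n}=nc$. By~\eqref{s}, the resulting function $\psi$ is a character of $G$. The identity for $y=0$ shows that it vanishes on $H_u$. By Lemma~\ref{kummer}, $\psi=\beta c$ for some $\beta\in A[w]$, which may depend on $n$. Thus
\begin{equation}\label{key}
\beta c(g)+s(g)y=0\qquad\text{whenever}\quad y\in\Z_\ell,\quad(1-\kappa(g))y=nc(g) .
\end{equation}

1. We show that $s$ vanishes on $N$. Let $e$ be a power of $\ell$ with $es=0$. The zeros of $s$ form an open subgroup of $G$. By Lemma~\ref{kummer} there is $\gamma\in H_u$ such that $s(\gamma)=0$ and $\kappa(\gamma)\in1+q\Z_\ell^*$, where $q\ge\ell^2$ is a power of $\ell$. We use~\eqref{key} with $n=eq$.

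Let $\tau\in N$ and $c(\tau)\ne0$, say $c(\tau)\in t\Z_\ell^*$ for a power $t$ of $\ell$. For $g=\tau\gamma^k$ we have
$$
\kappa(g)=\kappa(\gamma)^k,\qquad c(g)=c(\tau),\qquad s(g)=s(\tau)\kappa(\gamma)^k .
$$
For $k=1$ the solution $y$ in~\eqref{key} is divisible by $e$. Hence $\beta c(\tau)=0$. For $k=et$ we have $1-\kappa(g)\in qet\,\Z_\ell^*$, so the solution $y$ is a unit. Hence $s(\tau)=0$. By Lemma~\ref{kummer}, such elements $\tau$ form the complement of a proper subgroup of $N$, so they generate $N$. Thus $s|_N=0$, and $s$ is a function on the open subgroup $\Gamma=\kappa(G)$ of $\Z_\ell^*$.

2. Suppose that $\Gamma$ is topologically generated by one element $\gamma$. Since $\gamma\ne1$ and $A$ is divisible, we have $s(\gamma)=(\gamma-1)\alpha$ for some $\alpha\in A$. Then $s=(\kappa-1)\alpha$, as required.

3. In the remaining case $\ell=2$ and $\Gamma=\{\pm1\}\times(1+q\Z_2)$, where $q\ge4$ is a power of $2$. In particular, $w=2$. We put $\gamma=1+q$. After changing $\chi$ by a coboundary we may suppose that $s(-1)=0$. Computing $s(-\gamma)$ in two ways by~\eqref{s}, we obtain $s(\gamma)=-s(\gamma)$. So $2s=0$, and we can use~\eqref{key} for this new datum with $n=q$.

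Neither $u$ nor $-u$ is a square in $F$. Therefore the character $c\bmod2$ is non-trivial on the subgroup $G'=\kappa^{-1}(1+q\Z_2)$, whose fixed field is $F(\sqrt{-1})$. Hence there is $g\in G\setminus G'$ with $c(g)$ odd. For this element $1-\kappa(g)\in2\Z_2^*$, so the solution $y$ is even, and~\eqref{key} gives $\beta=0$.

The coset $\kappa^{-1}(\gamma)$ topologically generates $G'$. So it also contains an element $g$ with $c(g)$ odd. For this element $y=-c(g)$, and~\eqref{key} gives $s(\gamma)=0$. Thus $s=0$.
\end{proof}

\section{The subgroup generated by Dennis--Stein symbols}\label{sec-main}

\subsection{Symbols with prescribed local values}

Let $\overline D$ be the image of $D(R)\{\ell\}$ under the map $h$ from~\eqref{moore-l}. We put
$$
M=\Bigl\{(x_v)\in\bigoplus_{v\in T}m_v\Z/w_v\Z\ \Bigm|\ \sum_vx_v\equiv0\pmod w\Bigr\} .
$$
For $u\in U$ we define a subgroup $M(u)\subset M$ in the same way, with $m_v(u)$ in place of $m_v$. By~\eqref{moore-l} and~\eqref{mv} we have $\overline D\subset M$. We are going to prove that these two groups coincide.

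Some care is needed at a place $v\in T\setminus S$. Such a place divides $\ell$, and the valuations $v(u^k-1)$ with $k$ prime to $\ell$ are bounded if $u$ has infinite order. We call $b\in F_v^*$ {\em $u$-small} if $0\le v(b)\le v(u^k-1)$ for some $k$ prime to $\ell$. Units and uniformizers are $u$-small for every $u$. For $v\in T\cap S$ we call all elements of $F_v^*$ $u$-small.

\begin{lemma}\label{small}
For $u\in U$ and $v\in T$, every element of $h_v\{u,F_v^*\}$ equals $h_v\{u,b\}$ for some $u$-small $b$.
\end{lemma}

\begin{proof}
We may suppose that $v\notin S$. Let $L$ be the maximal unramified subextension of the cyclic extension $F_v(u^{1/w_v})/F_v$. Then $L=F_v(z)$, where $z=u^{1/d}$ for some $d\mid w_v$. By local class field theory, the index of $h_v\{u,\oo_v^*\}$ in $h_v\{u,F_v^*\}$ equals $[L:F_v]\le d$. So every value is attained at some $b$ with $0\le v(b)<d$.

Let $k$ be the order of the multiplicative group of the residue field of $L$. It is prime to $\ell$. Each factor in the product
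$$
u^k-1=\prod_{\zeta^d=1}(z^k-\zeta)
$$
lies in the maximal ideal of $L$. Since $L/F_v$ is unramified, $v(u^k-1)\ge d$.
\end{proof}

\begin{lemma}\label{prescr}
Let $u\in U$ have infinite order, and let $a_v\in F_v^*$, $v\in T$, be $u$-small elements. Suppose that some lift $\sigma\in G$ of $\prod_{v\in T}r_v(a_v)\in G^{\rm ab}$ has a fixed point on $\Omega_u$. Then $(h_v\{u,a_v\})_{v\in T}\in\overline D$.
\end{lemma}

\begin{proof}
Let $W=\prod_vW_v$ be the following open group of ideles:
$$
W_v=
\begin{cases}
F_v^{*w_v}&\text{if }v\in T\cap S,\\
\oo_v^{*w_v}&\text{if }v\in T\setminus S,\\
F_v^*&\text{if $v$ is complex},\\
\oo_v^*&\text{if }v\notin S\cup T.
\end{cases}
$$
The group $F^*W$ has finite index in the group of ideles. Let $L$ be its class field. By Lemma~\ref{cheb} there is a $u$-admissible place $\pp$, with a uniformizer $\pi$, such that $r_\pp(\pi)$ acts on $L$ as $\sigma^{-1}$. Consider the idele with components $a_v$ at $v\in T$, with component $\pi$ at $\pp$, and with $1$ elsewhere. It acts trivially on $L$, so it lies in $aW$ for some $a\in F^*$.

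Outside $S$, the element $a$ has valuation $v(a_v)$ at $v\in T\setminus S$, valuation $1$ at $\pp$, and valuation $0$ elsewhere. So $a\in R$, and $a$ divides $u^k-1$ for some $k$ prime to $\ell$. By~\eqref{ds}, $\{u,a\}_\ell\in D(R)$. Finally, $h_v\{u,a\}=h_v\{u,a_v\}$ for $v\in T$, since $a/a_v\in F_v^{*w_v}$.
\end{proof}

\begin{prop}\label{image}
We have $\overline D=M$.
\end{prop}

\begin{proof}
1. We claim that $M(u)\subset\overline D$ for every primitive $u$. Let $(x_v)\in M(u)$. By Lemma~\ref{small}, $x_v=h_v\{u,a_v\}$ for some $u$-small $a_v$. The character $c_u\bmod w$ takes the value $\sum x_v=0$ on $\prod r_v(a_v)$. By Lemma~\ref{kummer} this product has a lift in $H_u$, and Lemma~\ref{prescr} applies.

2. Let $e_v$ be the standard generators of $\bigoplus_{v\in T}\Z/w_v$. For a power $m\ge m_v$ of $\ell$ we put
$$
U_v(m)=\{u\in U\mid m_v(u)>m\} .
$$
This set is empty if $m\ge w_v$. Otherwise it is the proper subgroup $U\cap F_v^{*\ell m}$ of $U$. The subgroup $U_0=\mu(F)U^\ell$ is also proper, because $U$ is infinite. A group is not a union of two proper subgroups. Hence there is a primitive $u$ with $m_v(u)=m_v$, and the first step gives
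\begin{equation}\label{diag}
\max(m_v,w)\,e_v\in\overline D\qquad\text{for every }v\in T .
\end{equation}

Choose $v'\in T$ with the least value of $m_{v'}$. The group $M$ is generated by the element~\eqref{diag} for $v'$ and by the elements $m_v(e_v-e_{v'})$ with $v\ne v'$. We fix such a place $v$ and put $m=m_v$. We have to show that $m(e_v-e_{v'})\in\overline D$. If $m\ge w$, this follows from~\eqref{diag}. If there is a primitive $u$ outside $U_v(m)\cup U_{v'}(m)$, this follows from the first step. So we may suppose that
$$
m<w\qquad\text{and}\qquad U=U_0\cup U_v(m)\cup U_{v'}(m) .
$$

3. If a group is a union of three proper subgroups, then they are distinct and each has index $2$. Since $U_0$ has index $2$, we see that $\ell=2$ and that $U$ has rank one. Since $U_{v'}(m)\supset U^2$, we have $m_{v'}=m$. Put $\zeta=\zeta_w$. The group $U/U^2$ has order $4$, so for some primitive $u$
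$$
U_0=\langle\zeta\rangle U^2,\qquad U_v(m)=\langle u\rangle U^2,\qquad U_{v'}(m)=\langle\zeta u\rangle U^2 .
$$
We choose the roots $\zeta^{1/n}=\zeta_{wn}$, so that $c_\zeta=(\kappa-1)/w$.

We have $m_v(\zeta)=m_{v'}(\zeta)=m$. Hence we can choose $a_v\in F_v^*$ and $a_{v'}\in F_{v'}^*$ such that
$$
h_v\{\zeta,a_v\}\equiv h_{v'}\{\zeta,a_{v'}\}\equiv m\pmod{2m} .
$$
At a finite place we can take a unit or a uniformizer here. At the other places of $T$ we take the element $1$. The description of the three subgroups gives
$$
h_v\{u,a_v\}\equiv0,\qquad h_{v'}\{u,a_{v'}\}\equiv m\pmod{2m} .
$$
Let $\sigma\in G$ be a lift of the product of the reciprocity images of the chosen elements. Since $2m\mid w$, the functions $c_\zeta$ and $c_u$ are characters of $G$ modulo $2m$. Therefore
$$
c_\zeta(\sigma)\equiv0,\qquad c_u(\sigma)\equiv m\pmod{2m} .
$$

We may also suppose that $\kappa(\sigma)\ne1$. Indeed, there are a finite place $v''\in T$ and $b\in F_{v''}^*$ such that $\kappa(r_{v''}(b))$ has infinite order. In a number field we take a suitable local unit at a place above $2$. In a function field we take a uniformizer at a place of $S$. If $\kappa(\sigma)=1$, we multiply the element chosen at $v''$ by $b^{w_{v''}}$. This changes neither its Hilbert symbols nor any valuation outside $S$.

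Now $c_\zeta(\sigma)/c_u(\sigma)\in\Z_2$. So there is an integer $k\ne0$ such that
$$
c_\zeta(\sigma)+k\,c_u(\sigma)\in(\kappa(\sigma)-1)\Z_2 .
$$
This means that $\sigma$ has a fixed point on $\Omega_{u'}$, where $u'=\zeta u^k$. We apply Lemma~\ref{prescr} to $u'$. It gives an element $x\in\overline D$ which is supported at $v$ and $v'$, and for which $x_v\equiv m\pmod{2m}$. An odd multiple of $x$ has $v$-component $m$. Its $v'$-component is congruent to $-m$ modulo $w$. By~\eqref{diag} we have $we_{v'}\in\overline D$. Hence $m(e_v-e_{v'})\in\overline D$.
\end{proof}

\subsection{Local-global principle}

We recall that $T$, $w$ and $m_v$ depend on $\ell$, and that $m_0$ is the least of the numbers $w$ and $m_v$, $v\in T$.

\begin{Th}\label{main}
Let $R$ be a ring of $S$-integers in a global field $F$, and suppose that $R^*$ is infinite.
\begin{enumerate}
\item For $x\in K_2(R)$ the following conditions are equivalent.
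\begin{itemize}
\item[(a)] The element $x$ is a sum of Dennis--Stein symbols of $R$.
\item[(b)] In $K_2(F)$ the element $x$ is a sum of symbols $\{u,a\}$ with $u\in R^*$ and $a\in F^*$.
\item[(c)] For every non-complex place $v$, the Hilbert symbol of $x$ lies in the subgroup of $\mu(F_v)$ generated by the $(u,a)_v$ with $u\in R^*$ and $a\in F_v^*$.
\end{itemize}
\item For every prime $\ell\ne\mathop{\rm char}F$ the Hilbert symbols give an exact sequence
$$
0\lrto D(R)\{\ell\}\lrto K_2(R)\{\ell\}\lrto\bigoplus_{v\in T}\Z/m_v\stackrel{\sum}{\lrto}\Z/m_0\lrto0 .
$$
\item The Dennis--Stein symbols generate $K_2(R)$ if and only if for every prime $\ell\ne\mathop{\rm char}F$ either $m_v=1$ for all $v\in T$, or $T$ consists of one place $v$ and $m_v\mid w$.
\end{enumerate}
\end{Th}

\begin{proof}
1. The implications (a)$\Rightarrow$(b)$\Rightarrow$(c) are clear. Suppose that (c) holds, and fix $\ell\ne\mathop{\rm char}F$. Then $h(x_\ell)\in M$ by~\eqref{moore-l} and~\eqref{mv}. By Proposition~\ref{image}, the element $x_\ell$ is the sum of an element of $D(R)$ and an element of $\WK(F)$. The second one lies in $D(R)$ by Theorem~\ref{wild}. Since $x$ is the sum of its components $x_\ell$, we obtain (a).

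2. The same argument shows that $D(R)\{\ell\}=h^{-1}(M)$. This is the kernel of the map to $\bigoplus\Z/m_v$. By~\eqref{moore-l}, the cokernel of this map is the quotient of $\Z/w$ by the subgroup generated by all the $m_v$. It equals $\Z/m_0$.

3. By the second statement, the $\ell$-part of the index of $D(R)$ is $m_0^{-1}\prod_{v\in T}m_v$. If $T$ has at least two elements, this number is at least $\max m_v$, and it equals $1$ when all $m_v=1$. If $T=\{v\}$, it equals $m_v/\min(m_v,w)$.
\end{proof}

\begin{nt}
Let $n\ge3$. The group $SL_n(R)$ is generated by elementary matrices~\cite{BMS}. Since $R^*$ is infinite, the map $K_2(n,R)\to K_2(R)$ is an isomorphism by a theorem of W.~van der Kallen~\cite{vdK}. Hence the Steinberg relations together with the relations $\langle a,b\rangle=1$ define a central extension of $SL_n(R)$ with kernel $K_2(R)/D(R)$. Theorem~\ref{main} computes this kernel, and says exactly when these relations give a presentation of $SL_n(R)$.
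\end{nt}

\begin{nt}\label{finite}
If $R^*$ is finite, then $D(R)$ is generated by $\{-1,-1\}$. Indeed, in a function field a divisor of $u-1$, where $u\ne1$ is a unit, is a constant, so $D(R)=0$. For the quadratic fields of discriminants $-3,-4,-7,-8$, the whole group $K_2(R)$ is generated by $\{-1,-1\}$, see Tate's appendix to~\cite{BT}. In the remaining cases the units are $\pm1$, the divisors of $2$ are $\pm1$ and $\pm2$, and $\{-1,2\}=0$. Together with Theorem~\ref{main}, this determines $D(R)$ for all rings of $S$-integers.
\end{nt}

\section{Case of a ring of algebraic integers}\label{sec-ex}

Now let $R$ be the ring of integers of a number field $F$ which is neither $\Q$ nor imaginary quadratic.

\begin{prop}\label{examples}
\begin{enumerate}
\item Suppose that for every prime $\ell$ and every place $v\mid\ell$, all $\ell$-power roots of unity of $F_v$ lie in $F$. Then $D(R)=K_2(R)$. In particular, this holds for cyclotomic fields.
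\item Let $F=\Q(\sqrt d)$, where $d>1$ is square-free, and let $\varepsilon$ be a fundamental unit. Then $K_2(R)/D(R)$ is cyclic of order dividing $6$. Its order is even if and only if $d\equiv7\pmod8$ and $\varepsilon$ is a square in $\Q_2(\sqrt d)$. Its order is divisible by $3$ if and only if $d\equiv6\pmod9$ and $\varepsilon$ is a cube in $\Q_3(\sqrt d)$.
\end{enumerate}
\end{prop}

\begin{proof}
1. We always have $m_v\mid w_v/w$. This is clear for $w=1$, and for $w>1$ it holds because $\zeta_w$ is an $m_v$-th power in $F_v$. At a real place $w_v=w$. So under our assumption all $m_v$ equal $1$. For a cyclotomic field and $v\mid\ell$, the field $F_v$ is unramified over $\Q_\ell(\zeta_w)$, and therefore $w_v=w$.

2. The real places give $m_0=1$. The inequality $w_v>w$ holds in two cases only. In the first case $\ell=2$ and $F_v=\Q_2(\sqrt{-1})$, that is, $d\equiv7\pmod8$. In the second case $\ell=3$ and $F_v=\Q_3(\sqrt{-3})$, that is, $d\equiv6\pmod9$. In both cases $v$ is the only place above $\ell$, we have $w_v/w=\ell$, and $-1$ is an $\ell$-th power in $F_v$. So $m_v=\ell$ exactly when $\varepsilon\in F_v^{*\ell}$. It remains to apply Theorem~\ref{main}.
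\end{proof}

Both obstructions in the second statement occur. For $d=791=7\cdot113$ consider the unit $u=225+8\sqrt d$. It satisfies $4\cdot113\,u=(1+u)^2$. So $u$ is a square in $\Q_2(\sqrt d)$, but neither $u$ nor $-u$ is a square in $F$. Hence $\varepsilon$ is a local square, and $D(R)$ has index $2$.

For $d=717=3\cdot239$ consider the unit $u=(241+9\sqrt d)/2$ of norm $1$. We have $u\equiv-1$ modulo $9\sqrt d$ in $\Q_3(\sqrt d)$, so $u$ is a local cube. It is not a cube in $F$, since the equation $t^3-3t=241$ for the trace of a cube root has no integer solution. Hence $\varepsilon$ is a local cube, and $D(R)$ has index $3$.

\end{document}
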